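\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the permutation threshold for negative beta-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Charlier and Steiner, and independently Elizalde and Moore, determined the negative bases in which a given permutation occurs as the pattern of a trajectory. We give a short and self-contained proof of this theorem.
\end{abstract}

\maketitle

\section{Introduction}
The relative order of the first $n$ points of a trajectory defines a permutation.
By a theorem of Bandt, Keller and Pompe~\cite{BKP}, the growth of the number of these permutations determines the entropy of a piecewise monotone interval map.
The permutations themselves were described by Elizalde~\cite{E09} for full shifts, and by Archer~\cite{Archer} and Elizalde and Moore~\cite{EM2} for signed shifts.
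For positive $\beta$-shifts, Elizalde~\cite{E11} computed the base beyond which a given permutation appears.

The threshold for negative bases was found by Charlier and Steiner~\cite[Theorem~1]{CS} and by Elizalde and Moore~\cite{EM}.
Both proofs go through the symbolic description of the $(-\beta)$-shift.
The one in~\cite{CS} rests on the admissibility criterion of Ito and Sadahiro~\cite{IS}, on Steiner's existence, characterization and monotonicity theorems for expansions of~$1$~\cite{Steiner}, and on results of Liao and Steiner~\cite{LS} and Nguema Ndong~\cite{NN}.
It also needs a description of all representations of~$1$ in the critical base, and a separate case analysis to exclude that base.

We prove the theorem of Charlier and Steiner without any of these results.
The main idea is to move a trajectory, keeping its digits, in the direction that lowers its highest point, until its pattern breaks down.
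Apart from one case, which reduces to the others, the result is an eventually periodic trajectory that stays \emph{strictly} below~$1$.
We therefore never have to decide which sequences are admissible in a critical base.
The bases that admit such a trajectory are found by a continuity argument in one direction (Lemma~\ref{l:above}) and by a comparison of slopes in the other (Lemma~\ref{l:below}).

Several ingredients come from earlier work.
Valid words correspond to the valid segmentations of~\cite{EM}, and the facts in Section~\ref{s:words} are essentially contained in \cite{Archer,CS,EM}; we give shorter proofs.
The perturbation that produces a point with a given pattern is that of~\cite{CS}, and the intervals on which a pattern is constant were described for signed shifts in~\cite{EM2}.
Following a coding map as the slope varies is a familiar device in kneading theory, cf.~\cite{BHV,MT}, and our comparison of slopes is a form of the Collatz--Wielandt argument for nonnegative matrices~\cite{Wielandt}.
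The product formula in Lemma~\ref{l:u} is a version of \cite[Lemma~3.4]{LS}.

\section{Definitions and main results}
We mostly keep the notation of~\cite{CS}.
For $\beta>1$, let
\[
T_{-\beta}:\,(0,1]\to(0,1],\quad x\mapsto\lfloor\beta x\rfloor+1-\beta x.
\]
The \emph{trajectory} of $x$ consists of the points $x_j=T_{-\beta}^{j-1}(x)$, $j\ge1$, and its \emph{expansion} $d_{-\beta}(x)$ is the sequence of digits $\lfloor\beta x_j\rfloor$.
We say that $x$ \emph{realizes} the permutation $\pi\in\mathcal{S}_n$ if $x_{\pi^{-1}(1)}<\cdots<x_{\pi^{-1}(n)}$.
Let $\mathcal{A}(T_{-\beta})$ be the set of permutations realized by some point, and $B_-(\pi)=\inf\{\beta>1:\,\pi\in\mathcal{A}(T_{-\beta})\}$.
If $d_{-\beta}(1)$ is eventually periodic, then $\beta$ is called an \emph{Yrrap number}.

Words and sequences have letters in $\mathbb{N}=\{0,1,\ldots\}$.
We write $s_{[i,j)}=s_i\cdots s_{j-1}$, $s_{[i,\infty)}=s_is_{i+1}\cdots$, $\Sigma s=s_{[2,\infty)}$, and $\overline{w}=ww\cdots$.
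Sequences are compared in the \emph{alternating lexicographical order}: $s<s'$ if $(-1)^k(s_k-s'_k)>0$ at the first position $k$ where they differ.
Thus $s<s'$ means that $s_1<s'_1$, or that $s_1=s'_1$ and $\Sigma s>\Sigma s'$.
A sequence $v$ is \emph{maximal} if $\Sigma^kv\le v$ for all $k\ge0$.
For a bounded sequence~$s$, set
\[
V_\beta(s)=-\sum_{k=1}^\infty\frac{s_k+1}{(-\beta)^k},\qquad
b(s)=\max\big(\{1\}\cup\{\beta>1:\,V_\beta(s)=1\}\big).
\]
The maximum exists because $V_\beta(s)$ is continuous in $\beta$ and tends to $0$ as $\beta\to\infty$.

Let $u=10011100\cdots$ be the fixed point of the substitution $\varphi:\,0\mapsto1$, $1\mapsto100$.
For maximal~$v$, the number $b(v)$ is defined in~\cite{CS} as $1$ if $v\le u$, and as the largest root of $V_\beta(v)=1$ if $v>u$.
Our theorems apply $b$ only to eventually periodic maximal sequences, and for these the two definitions agree by Proposition~\ref{p:bases}.

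Fix $\pi\in\mathcal{S}_n$, and put
\[
m=\pi^{-1}(n),\quad \ell=\pi^{-1}(\pi(n)-1)\ \mbox{if}\ \pi(n)\ne1,\quad r=\pi^{-1}(\pi(n)+1)\ \mbox{if}\ \pi(n)\ne n.
\]
List the indices $1,\ldots,n-1$ as $j_1,\ldots,j_{n-1}$, with $\pi(j_1)<\cdots<\pi(j_{n-1})$.
Define the word $z=z_1\cdots z_{n-1}$ by
\[
z_{j_k}=\#\{1\le i<k:\,\pi(j_i+1)<\pi(j_{i+1}+1)\}.
\]
The permutation $\pi$ is \emph{collapsed} if $\pi(n)\notin\{1,n\}$ and one of the words $z_{[\ell,n)}$, $z_{[r,n)}$ is the square of the other.
We then define words $z^{(i)}$, $0\le i<|r-\ell|$, by
\[
z^{(i)}_j=\begin{cases}z_j+1&\mbox{if $i$ is even and $\pi(j)\ge\pi(r+i)$},\\
z_j+1&\mbox{if $i$ is odd and $\pi(j)\ge\pi(\ell+i)$},\\
z_j&\mbox{otherwise}.\end{cases}
\]
We call $\pi$ \emph{exceptional} if $\pi(n)=1$ and $n-m$ is even.
If $\pi$ is not exceptional, then we can set
\[
h=\begin{cases}\ell&\mbox{if $n-m$ is even},\\ r&\mbox{if $n-m$ is odd},\end{cases}
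\]
and, for each word $w$ of length $n-1$,
\[
s(w)=w\,\overline{w_{[h,n)}},\qquad a(w)=s(w)_{[m,\infty)}=w_{[m,n)}\,\overline{w_{[h,n)}}.
\]
With this notation, the five cases of \cite[Theorem~1]{CS} become three.

\begin{theorem}\label{t:main}
For $\pi\in\mathcal{S}_n$, the sequence
\[
a=\begin{cases}\overline{z_{[m,n)}0}&\mbox{if $\pi$ is exceptional},\\
\min_{0\le i<|r-\ell|}a(z^{(i)})&\mbox{if $\pi$ is collapsed},\\
a(z)&\mbox{otherwise},\end{cases}
\]
is maximal, and a number $\beta>1$ satisfies $\pi\in\mathcal{A}(T_{-\beta})$ if and only if $\beta>b(a)$.
Hence $B_-(\pi)=b(a)$, and this number is $1$ or an Yrrap number.
\end{theorem}

We deduce this from a statement in which the digits are prescribed.
A word $w$ of length $n-1$ is \emph{compatible} if, for all $i,j<n$ with $\pi(i)<\pi(j)$,
\begin{equation}\label{e:comp}
w_i<w_j,\qquad\mbox{or}\qquad w_i=w_j\ \mbox{and}\ \pi(i+1)>\pi(j+1).
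\end{equation}
It is \emph{valid} if it is compatible and, in case $\pi(n)\notin\{1,n\}$, satisfies $\overline{w_{[\ell,n)}}\ne\overline{w_{[r,n)}}$.

\begin{theorem}\label{t:digits}
Let $\pi\in\mathcal{S}_n$ be non-exceptional, $w$ a word of length $n-1$, and $\beta>1$.
Then $\pi$ is realized by a point $x$ such that $d_{-\beta}(x)$ begins with $w$ if and only if $w$ is valid and $\beta>b(a(w))$.
\end{theorem}

\section{Examples}
The first example shows the mechanism of the proof. The other two are taken from~\cite{CS}.

\begin{enumerate}
\item
For $\pi=312$, we have $m=r=1$, $h=\ell=2$ and $z=00$.
Thus $\pi$ is collapsed, $z^{(0)}=10$ and $a=1\overline{0}$.
A trajectory with first digits $10$ satisfies $x_2=(1-x_3)/\beta$ and $x_1=(2-x_2)/\beta$.
Lowering $x_3$ lowers the highest point~$x_1$, and the pattern persists until $x_3$ meets $x_2$ at $\frac{1}{\beta+1}$.
At that moment $x_1=\frac{2\beta+1}{\beta(\beta+1)}=V_\beta(a)$, which is less than $1$ exactly when $\beta>\frac{1+\sqrt5}{2}=b(a)$.

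\item
The permutation $3421$ is exceptional, with $m=2$, $z=110$ and $a=\overline{100}$.
Since $1-V_\beta(a)=\beta(\beta-1)^2/(\beta^3+1)$, it is realized for all $\beta>1$.

\item
For $\pi=7325416$, we have $m=r=1$, $h=\ell=4$ and $z=100100$, so $\pi$ is collapsed.
The valid words with largest letter $2$ are $z^{(0)}=200100$, $z^{(1)}=200210$ and $z^{(2)}=211210$.
The last one gives $a=211\,\overline{210}$ and $B_-(\pi)\approx2.343$.
\end{enumerate}

\section{Valid words of a permutation}\label{s:words}
In this section, $\pi$ is not exceptional. We identify the sequence $a$ of Theorem~\ref{t:main}.

\begin{proposition}\label{p:min}
The sequence $a$ is the least of the sequences $a(w)$ with $w$ valid.
\end{proposition}

Condition~\eqref{e:comp} says that the pairs $(w_j,-\pi(j+1))$ increase with $\pi(j)$ in the usual lexicographical order.
It therefore suffices to impose it on $j_k$ and~$j_{k+1}$, where it reads $w_{j_{k+1}}-w_{j_k}\ge z_{j_{k+1}}-z_{j_k}$.
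Since $z_{j_1}=0$, the compatible words are exactly the letterwise sums
\begin{equation}\label{e:sum}
w=z+e\quad\mbox{with}\quad0\le e_{j_1}\le\cdots\le e_{j_{n-1}}.
\end{equation}
In particular, $z$ is compatible, so
\begin{equation}\label{e:flip}
\pi(i)<\pi(j)\ \Longleftrightarrow\ \pi(i+1)>\pi(j+1)\qquad\mbox{whenever $i,j<n$ and $z_i=z_j$}.
\end{equation}
The proof of the proposition needs two lemmas.

\begin{lemma}\label{l:order}
Let $w$ be compatible and $s=s(w)$.
Then $s_{[i,\infty)}\le s_{[j,\infty)}$ for all $i,j\le n$ with $\pi(i)<\pi(j)$.
Hence $a(w)$ is the largest suffix of~$s$; it is maximal and begins with the largest letter of~$w$.
If $\pi(n)\notin\{1,n\}$, then $w$ is valid if and only if $s_{[\ell,\infty)}\ne s_{[r,\infty)}$.
\end{lemma}

\begin{proof}
Suppose that $\pi(i)<\pi(j)$ and $s_{[i,\infty)}>s_{[j,\infty)}$, with the common prefix of these sequences as short as possible.
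As $s_{[n,\infty)}=s_{[h,\infty)}$ and $|\pi(n)-\pi(h)|=1$, we can replace $n$ by~$h$ and so assume that $i,j<n$.
Then \eqref{e:comp} gives $w_i=w_j$ and $\pi(j+1)<\pi(i+1)$, while $s_{[j+1,\infty)}>s_{[i+1,\infty)}$.
This is a counterexample with a shorter common prefix, which proves the first claim.
The second follows because every suffix of $s$ equals $s_{[j,\infty)}$ for some $j\le n$.
For the last one, note that $s_{[j,\infty)}=s_{[n,\infty)}$, $j<n$, is equivalent to $\overline{w_{[j,n)}}=s_{[n,\infty)}$, and that both hold for $j=h$.
\end{proof}

\begin{lemma}\label{l:collapsed}
The word $z$ is valid if and only if $\pi$ is not collapsed.
\end{lemma}

\begin{proof}
If $\pi$ is collapsed, then $z$ is clearly not valid.
Conversely, suppose that $\overline{z_{[\ell,n)}}=\overline{z_{[r,n)}}$.
Then $z_{[\ell,n)}$ and $z_{[r,n)}$ are powers of one word, of length~$g$, say.
Put $p=\min(\ell,r)$, $n=p+Kg$, and $c_k=\pi(p+kg)$ for $0\le k\le K$.
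Both $\pi(\ell)$ and $\pi(r)$ occur among the~$c_k$, so $K\ge2$ and $c_K=\pi(n)$ is neither the least nor the greatest term.

By $g$ applications of~\eqref{e:flip}, the relative order of $c_1,\ldots,c_K$ is that of $c_0,\ldots,c_{K-1}$ or its opposite.
Hence the median has the same position in all triples $(c_k,c_{k+1},c_{k+2})$.
Let $I_k$ be the closed interval with endpoints $c_k$ and~$c_{k+1}$.
If the median comes first, then $I_0\subset I_1\subset\cdots$; if it comes second, then the $c_k$ are monotone.
In both cases $c_K$ would be extreme.
So the median comes third, and $I_0\supset I_1\supset\cdots$.
Then $c_K\in I_1$, $c_0\notin I_1$, and $c_2$ is the point of $I_1$ nearest to~$c_0$.
As $|c_K-c_0|=1$, we get $K=2$.
Thus $\{\ell,r\}=\{n-2g,n-g\}$, and $\pi$ is collapsed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:min}]
For $w=z+e$ as in~\eqref{e:sum}, the first letter of $a(w)$ is $\max_jz_j+\max_je_j$ by Lemma~\ref{l:order}.
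So only the valid words with the least value of $\max_je_j$ have to be considered.
If $\pi$ is not collapsed, this leaves only~$z$, by Lemma~\ref{l:collapsed}.

Let $\pi$ be collapsed, $g=|r-\ell|$, $p=n-2g$ and $q=n-g$, so that $\{p,q\}=\{\ell,r\}$ and $z_{[p,q)}=z_{[q,n)}$.
Then $z+e$ is valid if and only if $e_{p+i}\ne e_{q+i}$ for some $0\le i<g$.
By~\eqref{e:flip}, we have $\pi(\ell+i)<\pi(r+i)$ exactly for even~$i$.
Thus $z^{(i)}$ is obtained by raising the letters $z_j$ with $\pi(j)\ge\max\{\pi(p+i),\pi(q+i)\}$, and it is valid.
To see that no other valid word has $\max_je_j\le1$, it suffices to show that no $\pi(j)$ with $j<n$ lies strictly between $\pi(p+i)$ and $\pi(q+i)$.

This is clear for $i=0$.
For $1\le i\le g$, we show by descending induction that $\pi(p+i)$ and $\pi(q+i)$ are consecutive integers.
For $i=g$, they are $\pi(q)$ and~$\pi(n)$.
Suppose that some $\pi(j)$ lies strictly between them, where $1\le i<g$.
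If $j=n$, then so does $\pi(p)=\pi(n)\pm1$, because $p\notin\{p+i,q+i\}$; hence we can take $j<n$.
Then $z_{p+i}=z_j=z_{q+i}$, and \eqref{e:flip} puts $\pi(j+1)$ strictly between $\pi(p+i+1)$ and $\pi(q+i+1)$, contrary to the induction hypothesis.
\end{proof}

\section{Expansions of trajectories that avoid 1}
Let $\Omega^\circ_{-\beta}$ be the set of expansions of the points whose trajectory lies in $(0,1)$.
We determine the bases for which this set contains a given eventually periodic maximal sequence; compare \cite[Proposition~12]{CS}.

\begin{proposition}\label{p:bases}
Let $v$ be eventually periodic and maximal.
For $\beta>1$, we have $v\in\Omega^\circ_{-\beta}$ if and only if $\beta>b(v)$.
If $v\le u$, then $b(v)=1$.
If $v>u$, then $b(v)>1$ and $b(v)$ is an Yrrap number.
\end{proposition}

We start with some immediate facts.
If two points have the same first digit, then $T_{-\beta}$ reverses their order and multiplies their distance by~$\beta$.
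Hence $d_{-\beta}$ is strictly increasing.
For $x,y\in(0,1]$ and $c\in\mathbb{N}$, the equation $\beta x=c+1-y$ holds if and only if $c=\lfloor\beta x\rfloor$ and $y=T_{-\beta}(x)$.
Iterating it gives $V_\beta(d_{-\beta}(x))=x$, so $V_\beta$ is strictly increasing on~$\Omega^\circ_{-\beta}$.
Every bounded sequence $s$ satisfies
\begin{equation}\label{e:rec}
\beta\,V_\beta(s)=s_1+1-V_\beta(\Sigma s).
\end{equation}
If all the numbers $V_\beta(\Sigma^ks)$ are less than~$1$, then they are positive by~\eqref{e:rec}, and they form a trajectory with digits~$s$.
Therefore
\begin{equation}\label{e:interior}
s\in\Omega^\circ_{-\beta}\ \Longleftrightarrow\ V_\beta(\Sigma^ks)<1\ \mbox{for all}\ k\ge0.
\end{equation}

\begin{lemma}\label{l:above}
Let $v$ be maximal and $X_v=\{s:\,\Sigma^ks\le v\ \mbox{for all}\ k\ge0\}$.
Then $X_v\subseteq\Omega^\circ_{-\beta}$ for all $\beta>b(v)$.
In particular, $b(s)\le b(v)$ for all $s\in X_v$.
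\end{lemma}

\begin{proof}
The set $X_v$ is stable under $\Sigma$, and $v$ is its largest element.
All letters of its elements are at most~$v_1$, so $M(\beta)=\sup_{s\in X_v}V_\beta(s)$ is continuous on $(1,\infty)$ and tends to $0$ at infinity.
Let $\gamma\ge1$ be minimal such that $M<1$ on $(\gamma,\infty)$.
For $\beta>\gamma$, we have $X_v\subseteq\Omega^\circ_{-\beta}$ by~\eqref{e:interior}, hence $V_\beta$ is increasing on $X_v$ and $V_\beta(v)=M(\beta)<1$.
If $\gamma>1$, then $V_\gamma(v)=M(\gamma)=1$ by continuity.
Thus $\gamma=b(v)$.
\end{proof}

\begin{lemma}\label{l:below}
If $v\in\Omega^\circ_{-\beta}$ is eventually periodic and maximal, then $\beta>b(v)$.
\end{lemma}

\begin{proof}
Let $\gamma>1$ satisfy $V_\gamma(v)=1$; we have to show that $\gamma<\beta$.
Put $x_k=V_\beta(\Sigma^kv)$ and $y_k=V_\gamma(\Sigma^kv)$, $k\ge0$.
The $x_k$ form a finite subset of $(0,1)$ with maximum~$x_0$, and $x_k$ determines $\Sigma^kv$, hence~$y_k$.
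So we can define $H:\,\mathbb{R}\to\mathbb{R}$ by
\[
H(N)=N,\qquad H(x_k+N)=y_k+N\qquad(N\in\mathbb{Z},\ k\ge0)
\]
and linear interpolation.
By~\eqref{e:rec}, for both bases, we have
\[
H(-\beta x_k)=H(x_{k+1}-v_{k+1}-1)=y_{k+1}-v_{k+1}-1=-\gamma H(x_k).
\]
Thus $H(-\beta x)=-\gamma H(x)$ on $P=\{0,x_0,x_1,\ldots\}$.

Let $L>0$ be the largest absolute value of a slope of~$H$.
Since $y_0=1$, the function $H$ is constant on $[x_0,1]$.
Hence $L$ is attained between two points $x<x'$ of~$P$, and
\[
\gamma L\,(x'-x)=\gamma\,|H(x')-H(x)|=|H(-\beta x')-H(-\beta x)|\le\beta L\,(x'-x).
\]
This gives $\gamma\le\beta$, and $\gamma\ne\beta$ because $x_0<1=y_0$.
\end{proof}

The next lemma serves only to match our definition of $b$ with that of~\cite{CS}.

\begin{lemma}\label{l:u}
The sequence $u$ is maximal, and $1-V_\beta(u)=\prod_{k\ge0}\big(1-\beta^{-|\varphi^k(0)|}\big)$ for all $\beta>1$.
In particular, $b(u)=1$.
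\end{lemma}

\begin{proof}
The substitution $\varphi$ is increasing on binary sequences, because $\varphi(0)$ and $\varphi(1)$ have odd length and $\varphi(0\cdots)=11\cdots<10\cdots=\varphi(1\cdots)$.
For $k\ge1$, the suffix $\Sigma^ku$ begins with~$0$ or equals $\varphi(\Sigma^ju)$ for some $j<k$.
By induction, $\Sigma^ku\le u$.

Put $D=1-V_\beta$, $f_k=\varphi^k(0)$, $t_k=\beta^{-|f_k|}$ and $C_k=\prod_{0\le j<k}(1-t_j)$.
We claim that $D(f_ks)=C_k-t_kD(s)$ for all bounded~$s$.
For $k\le1$, this is~\eqref{e:rec}.
For $k\ge1$, we have $f_{k+1}=f_kf_{k-1}f_{k-1}$, so that, inductively,
\[
D(f_{k+1}s)=C_k-t_k\big((1-t_{k-1})\,C_{k-1}+t_{k-1}^2D(s)\big)=C_{k+1}-t_{k+1}D(s).
\]
As $u$ begins with $f_k$ for all $k\ge1$, we obtain $D(u)=\lim_{k\to\infty}C_k$.
This limit is positive since $\sum_kt_k<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bases}]
The equivalence is given by Lemmas~\ref{l:above} and~\ref{l:below}.
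If $v\le u$, then $v\in X_u$, hence $b(v)\le b(u)=1$ by Lemmas~\ref{l:above} and~\ref{l:u}.

Let $v>u$, so that $u\in X_v$.
If $b(v)=1$, then Lemma~\ref{l:above} gives $0<1-V_\beta(v)<1-V_\beta(u)$ for all $\beta>1$.
By Lemma~\ref{l:u}, the right-hand side is $O((\beta-1)^N)$ as $\beta\to1$, for every~$N$.
This is impossible, since $1-V_\beta(v)$ is a nonzero rational function of~$\beta$.
Hence $\gamma=b(v)>1$.
Letting $\beta$ decrease to~$\gamma$, we see that the finite set $Q=\{V_\gamma(\Sigma^kv):\,k\ge0\}$ lies in $[0,1]$.
It contains~$1$.
By~\eqref{e:rec}, $T_{-\gamma}$ maps a nonzero element $V_\gamma(\Sigma^kv)$ to $V_\gamma(\Sigma^{k+1}v)$, or to $1$ if the latter number is~$0$.
So the trajectory of $1$ stays in~$Q$, and $\gamma$ is an Yrrap number.
\end{proof}

\section{Proofs of the main results}
Fix $\beta>1$ and a word $w$ of length $n-1$.
A \emph{chain} is a solution $\xi\in\mathbb{R}^n$ of
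\begin{equation}\label{e:chain}
\beta\xi_j=w_j+1-\xi_{j+1}\qquad(1\le j<n).
\end{equation}
The chains in $(0,1]^n$ are exactly the initial segments of the trajectories with first digits~$w$.
All chains form a line, on which changing $\xi_n$ by $\varepsilon$ changes $\xi_j$ by $(-\beta)^{j-n}\varepsilon$.
Thus $\xi_m$ moves in the same direction as $\xi_n$ if and only if $n-m$ is even, and
\begin{equation}\label{e:fast}
\xi_n-\xi_j\ \mbox{is a strictly increasing function of $\xi_n$, for each $j<n$}.
\end{equation}
Let $\pi^+\in\mathcal{S}_{n+1}$ be the permutation $\pi(1)\cdots\pi(n)\,(n{+}1)$.

\begin{lemma}\label{l:slide}
Suppose that $\pi$ is realized by a point whose expansion begins with~$w$.
If $\pi$ is exceptional, then $\pi^+\in\mathcal{A}(T_{-\beta})$.
Otherwise, $w$ is valid and $s(w)\in\Omega^\circ_{-\beta}$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_n$ be the beginning of the trajectory.
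If $x_i<x_j$, $i,j<n$, then $w_i<w_j$, or $w_i=w_j$ and $x_{i+1}>x_{j+1}$.
So $w$ is compatible.

Starting from $(x_1,\ldots,x_n)$, move along the line of chains in the direction in which $\xi_m$ decreases.
Stop at the first chain $y$ for which one of the inequalities
\[
0<\xi_{\pi^{-1}(1)}<\cdots<\xi_{\pi^{-1}(n)}=\xi_m
\]
becomes an equality.
Then $0\le y_j\le y_m<x_m\le1$ for all~$j$, and \eqref{e:chain} gives $y_j>0$ for $j<n$.

Assume first that $y_n=0$.
Then $\pi(n)=1$, and $n-m$ is even because $\xi_n$ has decreased; so $\pi$ is exceptional.
A chain $\xi$ shortly before $y$ is a trajectory with pattern~$\pi$, and its next point $1-\beta\xi_n$ exceeds~$\xi_m$ since $y_m<1$.
Hence $\xi_1$ realizes~$\pi^+$.

Assume now that $y_n>0$.
Then $y$ is a piece of a trajectory, and two of its points coincide.
Applying $T_{-\beta}$ repeatedly, we get $y_i=y_n$ for some $i<n$.
By~\eqref{e:fast}, we have $\pi(i)<\pi(n)$ if $n-m$ is even, and $\pi(i)>\pi(n)$ if $n-m$ is odd.
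So $\pi$ is not exceptional, and $y_h$ lies between $y_i$ and~$y_n$, that is, $y_h=y_n$.
Therefore the whole trajectory of $y_1$ stays in $\{y_1,\ldots,y_n\}\subset(0,1)$, and its expansion is~$s(w)$.
If $\pi(n)\notin\{1,n\}$, then $\xi_n$ has moved away from its other neighbour, again by~\eqref{e:fast}.
Hence $y_\ell<y_r$, and $w$ is valid by Lemma~\ref{l:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:digits}]
Suppose that $\pi$ is realized with first digits~$w$.
By Lemma~\ref{l:slide}, $w$ is valid and the suffix $a(w)$ of $s(w)$ lies in~$\Omega^\circ_{-\beta}$.
It is maximal by Lemma~\ref{l:order}, so Proposition~\ref{p:bases} gives $\beta>b(a(w))$.

Conversely, let $w$ be valid and $\beta>b(a(w))$.
By Lemmas~\ref{l:order} and~\ref{l:above}, we have $s(w)\in\Omega^\circ_{-\beta}$.
The corresponding trajectory gives a chain $y\in(0,1)^n$ with $y_n=y_h$.
By Lemma~\ref{l:order}, it satisfies $y_i\le y_j$ whenever $\pi(i)<\pi(j)$, and $y_\ell<y_r$ if $\pi(n)\notin\{1,n\}$.
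Let $x\in(0,1)^n$ be a chain close to~$y$, with $x_n>y_n$ if $h=\ell$ and $x_n<y_n$ if $h=r$.
We show that $\pi(i)<\pi(j)$ implies $x_i<x_j$, by descending induction on $\max(i,j)$.

Let first $\max(i,j)=n$, and say $h=\ell$; the case $h=r$ is symmetric.
If $j=n$, then $y_i\le y_n$, and \eqref{e:fast} gives $x_i<x_n$.
If $i=n$, then $y_n<y_r\le y_j$, hence $x_n<x_j$ for $x$ close enough to~$y$.
For $i,j<n$, we use~\eqref{e:comp}.
If $w_i<w_j$, then $x_i<x_j$ since these are the first digits of $x_i$ and~$x_j$.
Otherwise $w_i=w_j$ and, by induction, $x_{i+1}>x_{j+1}$, so again $x_i<x_j$.
Thus $x_1$ realizes~$\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let first $\pi$ be non-exceptional.
By Theorem~\ref{t:digits}, we have $\pi\in\mathcal{A}(T_{-\beta})$ if and only if $\beta>b(a(w))$ for some valid word~$w$.
These sequences $a(w)$ are maximal by Lemma~\ref{l:order}, and $a$ is the least of them by Proposition~\ref{p:min}.
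By Lemma~\ref{l:above}, $b(a)$ is then the least of the numbers $b(a(w))$.
So $\pi\in\mathcal{A}(T_{-\beta})$ if and only if $\beta>b(a)$, and $B_-(\pi)=b(a)$.
This number is $1$ or an Yrrap number by Proposition~\ref{p:bases}.

Let now $\pi$ be exceptional.
A point realizing $\pi^+$ also realizes~$\pi$, so $\pi$ and $\pi^+$ occur in the same bases by Lemma~\ref{l:slide}.
The permutation $\pi^+$ is neither exceptional nor collapsed, and the roles of $m$ and $h$ are played for it by $n+1$ and~$m$.
Passing from $\pi$ to $\pi^+$ puts $n$ in front of the list $j_1,\ldots,j_{n-1}$, and $n+1$ in front of the list $\pi(j_1+1),\ldots,\pi(j_{n-1}+1)$.
This creates no ascent, so the word $z$ is replaced by~$z0$.
The sequence attached to $\pi^+$ is therefore $\overline{z_{[m,n)}0}=a$, and the theorem for $\pi$ follows from the theorem for~$\pi^+$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Archer} K.~Archer, \emph{Characterization of the allowed patterns of signed shifts}, Discrete Appl. Math. \textbf{217} (2017), 97--109.
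\bibitem{BKP} C.~Bandt, G.~Keller and B.~Pompe, \emph{Entropy of interval maps via permutations}, Nonlinearity \textbf{15} (2002), 1595--1602.
\bibitem{BHV} M.~Barnsley, B.~Harding and A.~Vince, \emph{The entropy of a special overlapping dynamical system}, Ergodic Theory Dynam. Systems \textbf{34} (2014).
\bibitem{CS} \'E.~Charlier and W.~Steiner, \emph{Permutations and negative beta-shifts}, arXiv:1702.00652.
\bibitem{E09} S.~Elizalde, \emph{The number of permutations realized by a shift}, SIAM J. Discrete Math. \textbf{23} (2009), 765--786.
\bibitem{E11} S.~Elizalde, \emph{Permutations and $\beta$-shifts}, J. Combin. Theory Ser. A \textbf{118} (2011), 2474--2497.
\bibitem{EM} S.~Elizalde and K.~Moore, \emph{Patterns of negative shifts and beta-shifts}, arXiv:1512.04479.
\bibitem{EM2} S.~Elizalde and K.~Moore, \emph{Characterizations and enumerations of patterns of signed shifts}, arXiv:1711.05213.
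\bibitem{IS} S.~Ito and T.~Sadahiro, \emph{Beta-expansions with negative bases}, Integers \textbf{9} (2009), A22, 239--259.
\bibitem{LS} L.~Liao and W.~Steiner, \emph{Dynamical properties of the negative beta-transformation}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1673--1690.
\bibitem{MT} J.~Milnor and W.~Thurston, \emph{On iterated maps of the interval}, in: Dynamical Systems, Lecture Notes in Math. \textbf{1342}, Springer, 1988, 465--563.
\bibitem{NN} F.~Nguema Ndong, \emph{On the Lyndon dynamical systems}, arXiv:1707.07730.
\bibitem{Steiner} W.~Steiner, \emph{Digital expansions with negative real bases}, Acta Math. Hungar. \textbf{139} (2013), 106--119.
\bibitem{Wielandt} H.~Wielandt, \emph{Unzerlegbare, nicht negative Matrizen}, Math. Z. \textbf{52} (1950), 642--648.
\end{thebibliography}
\end{document}
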